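\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\newcommand{\mysection}[1]{\section{#1} \setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\proof}{{\sc Proof.} \quad}
\newcommand{\qed}{{}\hfill $\square$ \\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Maximal dissipation in the nonlinear variational wave equation for bounded energy initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zheng conjectured that the dissipative solutions of the Hunter-Saxton equation are those which lose energy fastest. This was confirmed by Dafermos and by Cie\'slak and Jamr\'oz. We take up the same question for the wave equation $u_{tt}-c(u)(c(u)u_x)_x=0$, of which the Hunter-Saxton equation is the unidirectional approximation. If $c'$ does not vanish, we prove for all data of bounded energy that a weak solution is dissipative if and only if its rate of dissipation is maximal at every instant. For unidirectional data we show that this criterion selects exactly one solution. If $c'$ has an isolated zero, as in the liquid crystal model, the criterion rejects a smooth solution. For nonconstant analytic speeds the conjecture is therefore true exactly when $c'$ has no zero.
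\end{abstract}

\mysection{Introduction}

Planar orientation waves in a nematic liquid crystal are governed by the variational wave equation
\begin{equation}\label{vw}
u_{tt}-c(u)\left(c(u)u_x\right)_x=0,\qquad u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x).
\end{equation}
Here $u$ is the angle of the director and $c^2=\lambda_1\cos^2u+\lambda_2\sin^2u$. Hunter and Saxton \cite{HS} derived their equation from \eqref{vw} as a model of weak waves travelling in one direction near a state at which $c'\neq0$. In this paper $c$ is any smooth positive function such that $c$, $1/c$, $c'$ and $c''$ are bounded. We put
\[
R=u_t+cu_x,\qquad S=u_t-cu_x,\qquad k=\frac{c'}{4c},
\]
where $c$ and $k$ are evaluated at $u$. Then \eqref{vw} becomes
\begin{equation}\label{RS}
R_t-cR_x=k(R^2-S^2),\qquad S_t+cS_x=k(S^2-R^2),
\end{equation}
and smooth solutions conserve the energy $E(t)=\int_\R(R^2+S^2)dx$.

The derivatives of a smooth solution may blow up in finite time \cite{GHZ}, and the continuation is not unique. Conservative solutions were constructed in \cite{BZ,HR} and shown to be unique in \cite{BCZ}. For increasing $c$, dissipative solutions were constructed by Zhang and Zheng \cite{ZZ1,ZZ2} and by Bressan and Huang \cite{BH}. There are many other weak solutions, because energy can be created at any point where $c'(u)\ne0$, see Lemma \ref{insert}. We use the following definitions.

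\begin{defi}
A continuous function $u$ on $\R\times[0,T)$ is a weak solution of \eqref{vw} if, for some constant $u_\infty$,
\[
u-u_\infty\in L^\infty_{loc}([0,T);H^1(\R)),\qquad u_t\in L^\infty_{loc}([0,T);L^2(\R)),
\]
and $u_{tt}-(c^2u_x)_x=-cc'u_x^2$ in the sense of distributions.
\end{defi}
By the equation, $R$ and $S$ are weakly continuous in time with values in $L^2$. Thus the Cauchy data and the energy are defined at every time.

\begin{defi}\label{diss}
A weak solution is dissipative if $kR$ and $kS$ are bounded from below on compact subsets of $\R\times(0,T)$, and $\limsup_{t\downarrow0}E(t)\le E(0)$.
\end{defi}
This is the usual Oleinik-type condition, the counterpart of the one imposed on the Hunter-Saxton equation in \cite{D2,CJ}.

Dafermos \cite{D1} proposed a different admissibility test: at each instant the energy should decrease as fast as the equation allows. For the Hunter-Saxton equation, Zhang and Zheng \cite{ZZ3} conjectured that the two tests agree. Dafermos \cite{D3} proved this for monotone data, and Cie\'slak and Jamr\'oz \cite{CJ} proved it for all data of bounded energy. For the Camassa-Holm equation, Jamr\'oz \cite{J} showed that maximal dissipation excludes instantaneous creation of energy. We know of no result of this kind for \eqref{vw}, where two families of waves interact and there is no solution formula.

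For data of bounded energy the rate of dissipation may be infinite. In order to compare infinite rates as well as finite ones, we measure them against moduli of continuity. A \emph{gauge} is a positive concave function $\omega$ on an interval $(0,h_0)$ with $\omega(0+)=0$. We write
\[
\cR_\omega(u,t)=\limsup_{h\downarrow0}\frac{E^u(t)-E^u(t+h)}{\omega(h)}.
\]
For $\omega(h)=h$ this is the ordinary rate, denoted by $\cR(u,t)$.

\begin{defi}\label{maxdef}
A competitor of a weak solution $u$ at time $t$ is a weak solution $v$, defined on some interval $[t,t+h_0)$, with the same Cauchy data as $u$ at time $t$. We say that $u$ satisfies Dafermos' criterion if $\cR(u,t)\ge\cR(v,t)$ for every $t\in[0,T)$ and every competitor $v$ at time $t$. We say that $u$ dissipates maximally if the same holds for $\cR_\omega$, for every gauge $\omega$.
\end{defi}

Our main result is the following. The case $c'<0$ reduces to it by changing the sign of $u$.

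\begin{theo}\label{main}
Assume $c'>0$. A weak solution of \eqref{vw} dissipates maximally if and only if it is dissipative. Such a solution exists for all data $(u_0,u_1)\in H^1(\R)\times L^2(\R)$. If $\cR(u,t)<\infty$ outside a countable set of times, then Dafermos' criterion alone implies that $u$ is dissipative.
\end{theo}

It rests on a description of the energy of arbitrary weak solutions. Let
\[
\cB(t,h)=\int_{\{hkR\ge1\}}R^2(x,t)dx+\int_{\{hkS\ge1\}}S^2(x,t)dx .
\]
This quantity depends only on the Cauchy data at time $t$.

\begin{theo}\label{balance}
Assume $c'>0$ and let $u$ be any weak solution. There are nondecreasing functions $D$ and $G$, the destroyed and the generated energy, with $D(0)=G(0)=0$ and the following properties.
\begin{itemize}
\item[(i)] $D$ is right-continuous, $G$ is left-continuous, and $E(t)=E(0)-D(t)+G(t)$ for all $t$.
\item[(ii)] For every $T'<T$ there is $C$ such that
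\[
\theta\,\cB(t,\theta h)\le D(t+h)-D(t)\le\theta^{-1}\cB(t,h/\theta)
\]
whenever $0\le t<t+h\le T'$ and $\theta:=1-C\sqrt h>0$.
\item[(iii)] $u$ is dissipative if and only if $G\equiv0$. In that case $R,S\ge-C(1+1/t)$ on $\R\times(0,T']$.
\end{itemize}
\end{theo}

Uniqueness of dissipative solutions was left open in \cite{BH}, see also \cite{GV}. We prove it in a class which contains the regime modelled by the Hunter-Saxton equation.

\begin{theo}\label{unique}
Assume $c'>0$ and let $u$ be dissipative. Suppose that for every $(x,t)$ at least one of $R(\cdot,t)$, $S(\cdot,t)$ is bounded near $x$. Then $u$ is the only maximally dissipating solution with its initial data. The assumption is satisfied whenever $S(\cdot,0)$ is bounded and nonpositive, in particular for the unidirectional data $u_1=c(u_0)u_0'$ with arbitrary $u_0\in H^1(\R)$.
\end{theo}

The hypothesis on $c'$ in Theorem \ref{main} cannot be dropped.

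\begin{theo}\label{fail}
Assume that $c'$ has an isolated zero. Then on $\R\times[0,1)$ there are a $C^\infty$ solution $u$ of finite constant energy and a weak solution $v$ with the same initial data such that, for some $\kappa>0$ and all small $t$,
\[
E^v(t)\le E^u(t)-\kappa\sqrt t .
\]
Thus $u$ is dissipative and violates Dafermos' criterion.
\end{theo}

\begin{cor}
Let $c$ be real analytic and nonconstant. The dissipative solutions of \eqref{vw} coincide with the maximally dissipating ones if and only if $c'$ has no zero.
\end{cor}

Theorem \ref{fail} applies to the liquid crystal speed with $\lambda_1\ne\lambda_2$. The gradient of the solution $u$ constructed there is unbounded as $x\to\infty$. On the other hand, the equivalence in Theorem \ref{main} holds for this speed as long as the values of $u$ stay in a compact interval on which $c'\neq0$. Indeed, a competitor remains uniformly close to $u$ for a short time, so $c$ may be modified outside a slightly larger interval.

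Our results concern rates, as does the criterion in \cite{D1}. We do not claim that dissipative solutions of \eqref{vw} minimize the energy at later times, as they do in \cite{CJ}, nor that they are unique for arbitrary data.

In Section 2 we reduce Theorem \ref{main} to Theorem \ref{balance}. Section 3 collects tools, and Section 4 contains the proof of Theorem \ref{balance}. Theorems \ref{unique} and \ref{fail} are proved in Sections 5 and 6. We assume $c'>0$ in Sections 2, 4 and 5.

\mysection{The strategy of the proof and reduction of the main result}

The proof in \cite{CJ} uses the fact that a characteristic of the Hunter-Saxton equation carries constant energy until a time which is read off from the data. Neither property holds for \eqref{RS}. The two families exchange energy through cubic terms, which are not known in advance to be integrable. Moreover, energy created in one family changes the speeds and the breaking times in the other.

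We shall not follow individual characteristics of a general weak solution. Instead we regard $1/(kR)$ as the approximate remaining lifetime of a wave, and test the equation with functions of it. Two observations make this possible. First, with the weight $c^{-1/2}$ the energies of the positive and negative parts of $R$ are monotone in time. This is the analogue of the monotonicity found in \cite{CJ}, and it controls the cubic terms. Second, the term $-kS^2$ can be compensated by adding to $R$ a bounded potential. It replaces the bound on $\int S^2dt$ along characteristics which is used for smooth solutions in \cite{GHZ}. Breaking times of conservative solutions were estimated by Galtung and Grunert \cite{GG}; part (ii) of Theorem \ref{balance} is a statement of this type for all weak solutions.

Besides Theorem \ref{balance} we need one competitor, which Section 3 takes from \cite{BH}.

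\begin{prop}\label{exist}
Let $c'>0$. For all data in $H^1\times L^2$ there is a dissipative solution on $\R\times[0,\infty)$.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{main}.} Put $\cB_\omega(t)=\limsup_{h\downarrow0}\cB(t,h)/\omega(h)$. A gauge satisfies $\omega(\theta h)\ge\theta\omega(h)$ for $0<\theta<1$. Hence Theorem \ref{balance}(ii) gives, for every weak solution,
\begin{equation}\label{Drate}
\limsup_{h\downarrow0}\frac{D(t+h)-D(t)}{\omega(h)}=\cB_\omega(t).
\end{equation}
By (i) and (iii), every competitor at time $t$ has rate at most $\cB_\omega(t)$, and dissipative solutions have exactly this rate. So dissipative solutions dissipate maximally. By Proposition \ref{exist}, the largest rate among competitors is always $\cB_\omega(t)$.

Conversely, let $u$ satisfy Dafermos' criterion, so that $\cR(u,t)\ge0$ for all $t$. Then $G$ is continuous, since a jump would give $\cR(u,t)=-\infty$. Suppose that $G(t_1)>0$ for some $t_1$. Choose $\kappa\in(0,1)$ so small that
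\[
H(t)=G(t)-\kappa\left(D(t)+t\right)
\]
is positive at $t_1$. The function $H$ is lower semicontinuous and right-continuous, and $H(0)=0$. For $0<y<H(t_1)$ let $t$ be the last point of $[0,t_1]$ at which $H\le y$. Then $H>y$ on $(t,t_1]$, and $H(t)=y$. We obtain uncountably many times $t$ such that, with $d(h)=D(t+h)-D(t)$,
\begin{equation}\label{sun}
E(t)-E(t+h)\le(1-\kappa)d(h)-\kappa h\qquad\mbox{for all small }h>0.
\end{equation}
If $\limsup d(h)/h<\infty$ at one of these times, \eqref{sun} and \eqref{Drate} contradict Dafermos' criterion. Under that criterion $\limsup d(h)/h=\cR(u,t)$, so the last assertion of the theorem follows.

Suppose now that $\limsup d(h)/h=\infty$. Let $\omega$ be the least concave majorant of $d$ on a small interval $[0,h_0]$. It is a gauge because $d(0+)=0$. If we had $d\le\omega/2$ near $0$, then $d(h)\le\omega(h)/2+Ah$ on $[0,h_0]$ for some $A$. By minimality $\omega(h)\le2Ah$, which is impossible. Hence $1/2\le\cB_\omega(t)\le1$, and \eqref{sun} gives
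\[
\cR_\omega(u,t)\le(1-\kappa)\cB_\omega(t)<\cB_\omega(t).
\]
So a maximally dissipating solution has $G\equiv0$ and is dissipative.
\qed

\mysection{Some information on weak solutions and characteristics}

Let $u$ be a weak solution and fix $T'<T$. On $\R\times[0,T']$ the function $u$ is bounded and uniformly H\"older continuous with exponent $1/2$, because it is bounded in $H^1$ and Lipschitz in time with values in $L^2$. The equation reads
\begin{equation}\label{cons}
R_t-(cR)_x=S_t+(cS)_x=-k(R-S)^2 .
\end{equation}
We write $L=\partial_t-c\,\partial_x$. Then $Lu=S$ and $c_x=2k(R-S)$. Solutions of $\dot x=-c(u)$ are called $R$-characteristics, and solutions of $\dot x=c(u)$ are called $S$-characteristics. They exist by Peano's theorem. The reflection $x\mapsto-x$ interchanges $R$ and $S$, so each statement below has a symmetric version.

The first lemma is the renormalization of DiPerna and Lions, used for \eqref{vw} in \cite{ZZ1,ZZ2}. It is important for us that it holds at every time.

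\begin{lem}\label{chain}
Let $q:\R\times[0,T']\to\R^n$ be bounded, continuous and of class $H^1_{loc}$. Let $F(q,r)$ be a $C^1$ function such that $|F_r|\le C$ and $|F|+|\nabla_qF|\le C(1+|r|)$ on the range of $q$. Let $I(t)$ be the interval between two ordered $R$-characteristics. Then, for all $0\le t_1<t_2\le T'$,
\begin{equation}\label{ch}
\int_{I(t)}F(q,R)dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{I(t)}\left[LF-2k(R-S)F\right]dxdt,
\end{equation}
where $LF$ stands for $\nabla_qF\cdot Lq+F_r\,k(R^2-S^2)$. One may take $I(t)=\R$ if the integrands are integrable.
\end{lem}
\proof
Let $R^\eps$ be the mollification of $R$ in $x$. By \eqref{cons} it is Lipschitz in $(x,t)$. Since $R$ and $c_x$ belong to $L^\infty_tL^2_x$, the commutator lemma \cite[Lemma II.1]{DL} gives $LR^\eps\to k(R^2-S^2)$ in $L^1_{loc}(\R\times[0,T'])$.

Apply Green's formula to $\Phi_t-(c\Phi)_x=L\Phi-c_x\Phi$, where $\Phi=F(q,R^\eps)$. The lateral boundaries contribute nothing. Now let $\eps\to0$. The functions $F$ and $\nabla_qF$ converge in $L^2_{loc}$, while $F_r$ converges boundedly and in measure. Also $R^\eps(t)\to R(t)$ in $L^2$ for every $t$. This proves \eqref{ch}. For the last assertion, send the two characteristics to $\pm\infty$.
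\qed

Next we recall the semilinear system of Bressan and Zheng \cite{BZ}, in a convenient form. Let $X$ be constant on $R$-characteristics and $Y$ on $S$-characteristics. For a smooth solution put $\alpha=\sqrt{t_X}$, $\beta=R\alpha$, $\gamma=\sqrt{t_Y}$, $\delta=S\gamma$. Then
\begin{equation}\label{lag}
\begin{gathered}
(\alpha,\beta)_Y=-\Lambda\,(\gamma,\delta),\qquad(\gamma,\delta)_X=-\Lambda\,(\alpha,\beta),\qquad\Lambda=k(\alpha\delta+\beta\gamma),\\
(x,t,u)_X=(c\alpha^2,\alpha^2,\alpha\beta),\qquad(x,t,u)_Y=(-c\gamma^2,\gamma^2,\gamma\delta).
\end{gathered}
\end{equation}
The first line makes the equations in the second line compatible. It also yields
\begin{equation}\label{ident}
(c\alpha\beta)_Y=-ck(\beta\gamma-\alpha\delta)^2,\qquad(c\beta^2)_Y+(c\delta^2)_X=0 .
\end{equation}
Conversely, a smooth solution of \eqref{lag} with $\alpha,\gamma>0$ on a rectangle defines a smooth solution of \eqref{vw}. In the notation of \cite{BZ,BH},
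\[
(\alpha,\beta)=\sqrt{p/2c}\,\left(\cos\tfrac w2,\sin\tfrac w2\right),\qquad(\gamma,\delta)=\sqrt{q/2c}\,\left(\cos\tfrac z2,\sin\tfrac z2\right).
\]

\noindent\textbf{Proof of Proposition \ref{exist}.} For $c'>0$ and data in $H^1\times L^2$, Theorems 1 and 2 of \cite{BH} provide a global weak solution with nonincreasing energy. It is obtained from a locally bounded solution of \eqref{lag} with one modification. On each vertical line $(\alpha,\beta)$ is replaced by $0$ after the first zero of $\alpha$, and likewise for $(\gamma,\delta)$ on horizontal lines. One has $R=\beta/\alpha$ and $S=\delta/\gamma$ almost everywhere in the $(x,t)$ plane.

It remains to check the lower bound. Before the first zero of $\alpha$ we have $R_Y=kR^2t_Y-k\delta^2$. Put $V=R+\int k\delta^2dY$, the integral being taken from the initial curve. Let $k_0>0$ be a local lower bound for $k$. Where $V<0$ we get $V_Y\ge k_0V^2t_Y$, and therefore $V\ge-1/(k_0t)$. Since $\delta$ is locally bounded, $R$ is locally bounded from below for $t>0$. The same argument applies to $S$.
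\qed

\mysection{Time-monotonicity of the two parts of the energy and consequences}

In this section we prove Theorem \ref{balance}. We work on $\R\times[0,T']$, and constants may depend on $u$ and $T'$. Let $k_0>0$ be a lower bound for $k$ on a compact interval containing the range of $u$. We use the weight $a=c(u)^{-1/2}$, for which $La=-2kSa$. For $M>0$ put
\[
b_M(r)=r_+^2-(r-M)_+^2,\qquad j_M(r)=2Mr(r-M)_+\ge0 .
\]
Then $b_M'(r)=2\min(r_+,M)$ and
\begin{equation}\label{bM}
2b_M(r)-rb_M'(r)=2M(r-M)_+ .
\end{equation}

\subsection{The energy balance}

\noindent\textbf{Proof of Theorem \ref{balance}(i).} Lemma \ref{chain} and \eqref{bM} give
\begin{align}
\frac d{dt}\int a\,b_M(\pm R)dx&=\mp\int ak\left[j_M(\pm R)+S^2b_M'(\pm R)\right]dx,\label{mono}\\
\frac d{dt}\int b_M(\pm R)dx&=\int k\left[\mp j_M(\pm R)+2Sb_M(\pm R)\mp S^2b_M'(\pm R)\right]dx.\label{unw}
\end{align}
Both terms in the bracket in \eqref{mono} are nonnegative, and the energy is bounded. By monotone convergence and symmetry,
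\begin{equation}\label{cubic}
\iint\left(|R|S^2+R^2|S|\right)<\infty,\qquad\sup_M\iint\left(j_M(\pm R)+j_M(\pm S)\right)<\infty .
\end{equation}
We may therefore let $M\to\infty$ in the integrated form of \eqref{unw}. For every $t$ we obtain
\begin{equation}\label{pm}
\int R_\pm^2dx\,\Big|_0^t=\mp\lim_{M\to\infty}\int_0^t\!\!\int kj_M(\pm R)+\int_0^t\!\!\int_{\{\pm R>0\}}2kRS(R-S),
\end{equation}
and in particular the limit exists. Define
\begin{align*}
D(t)&=\lim_{M\to\infty}\int_0^t\!\!\int k\left[j_M(R)+j_M(S)\right],\\
G(t)&=\lim_{M\to\infty}\int_0^t\!\!\int k\left[j_M(-R)+j_M(-S)\right].
\end{align*}
These functions are nondecreasing. In the sum of the four identities \eqref{pm} for $R$ and $S$ the cubic terms cancel, so $E=E(0)-D+G$.

By weak continuity, $\int R_\pm^2dx$ and $\int S_\pm^2dx$ are lower semicontinuous in time. Hence \eqref{pm} shows that $D$ is upper and $G$ is lower semicontinuous. Being nondecreasing, they are right-continuous and left-continuous, respectively.
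\qed

\subsection{A potential and the one-sided bound}

\begin{lem}\label{pot}
There are a constant $K$ and continuous functions $Q_N\in H^1_{loc}$, $N=1,2,\dots$, such that $1\le Q_N\le K$, $LQ_N\in L^1+L^\infty$, and
\[
k(R^2-S^2)+LQ_N\ge kR^2-r_N,\qquad0\le r_N\to0\ \mbox{ in }L^1(\R\times[0,T']).
\]
\end{lem}
\proof
Let $f_N=b_N(|S|)$. Lemma \ref{chain} for $S$, with a test function among the coefficients $q$, shows that $\partial_tf_N+\partial_x(cf_N)=\Sigma_N$, where
\[
\Sigma_N=k\left[j_N(-S)-j_N(S)+2Rf_N-R^2\,\mathrm{sgn}(S)\,b_N'(|S|)\right].
\]
For fixed $N$ we have $\Sigma_N\in L^\infty_tL^1_x$. By \eqref{cubic}, $\Sigma_N$ is bounded in $L^1(\R\times[0,T'])$ uniformly in $N$. With $\lambda=\sup k/(2c)$, set
\[
Q_N(x,t)=1+\lambda\int_x^\infty f_N(y,t)dy+\lambda\int_0^t\!\!\int_\R|\Sigma_N|.
\]
These functions are uniformly bounded. They are continuous and belong to $H^1_{loc}$, because $f_N\le2N|S|$ and the balance law holds between any two times. Finally,
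\[
LQ_N=\lambda\left[2cf_N+\int_x^\infty\Sigma_Ndy+\int_\R|\Sigma_N|dy\right]\ge kf_N .
\]
It suffices to take $r_N=k(S^2-f_N)$.
\qed

\begin{lem}\label{oneside}
Assume $G\equiv0$. Let $I(t)$ be as in Lemma \ref{chain}, possibly $\R$, and let $g\ge0$ solve $g'=-k_0g^2$ on $[s,T']$. Then, for $s<t\le T'$,
\[
\int_{I(t)}a\,\left(R+K+g(t)\right)_-^2dx\le\int_{I(s)}a\,\left(R+g(s)\right)_-^2dx .
\]
\end{lem}
\proof
Put $V=-R-Q_N-g$ and $F=a\,b_M(V)$. On the set $V>0$ we have $-R=|R|\ge V+g$. By Lemma \ref{pot}, on this set
\[
LV\le-k(R^2-g^2)+r_N\le-k|R|V+r_N .
\]
In view of \eqref{bM}, the integrand in \eqref{ch} satisfies
\begin{align*}
a\,b_M'(V)LV-2kRF&\le2akM|R|(V-M)_++2aMr_N\\
&\le ak\,j_M(-R)+2aMr_N .
\end{align*}
Use $V\ge-R-K-g$ at time $t$ and $V\le-R-g$ at time $s$. Then let $N\to\infty$, and afterwards $M\to\infty$. The integral of $akj_M(-R)$ tends to zero because $G\equiv0$.
\qed

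\noindent\textbf{Proof of Theorem \ref{balance}(iii).} Let $G\equiv0$. Then $E(t)\le E(0)$. Apply Lemma \ref{oneside} with $I=\R$, $s=0$ and $g(t)=1/(k_0(t+\eps))$. As $\eps\to0$ the right-hand side tends to zero, so $R\ge-K-1/(k_0t)$. The same holds for $S$.

Conversely, let $u$ be dissipative and $0<s<t$. Let $\chi_n(x)=\chi(x/n)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. For large $M$ the function $j_M(-R)$ vanishes on $\mathrm{supp}\,\chi_n\times[s,t]$. Lemma \ref{chain} with $F=\chi_nb_M(-R)$ therefore gives, as $M\to\infty$,
\[
\int\chi_nR_-^2dx\,\Big|_s^t=\int_s^t\!\!\int_{\{R<0\}}\left[2kRS(R-S)\chi_n-c\chi_n'R^2\right].
\]
Let $n\to\infty$, compare with \eqref{pm}, and argue likewise for $S$. We find $G(t)=G(s)$. Finally, (i) gives $E(0+)=E(0)+G(0+)$, so $G(0+)=0$.
\qed

\subsection{The energy destroyed in a short time}

\noindent\textbf{Proof of Theorem \ref{balance}(ii).} We shift the time $t$ to $0$, write $R_0=R(\cdot,0)$, and estimate
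\[
D_R=\lim_{M\to\infty}\int_0^h\!\!\int kj_M(R).
\]
The contribution of $S$ is treated in the same way. We first freeze the coefficients. Let
\[
\bar u(x)=\frac1h\int_x^{x+h}u(y,0)dy,\qquad\bar k=k(\bar u),\qquad m=\frac{a(u)}{a(\bar u)} .
\]
On $\R\times[0,h]$ we have $|u-\bar u|\le C\sqrt h$ and $|\bar u'|\le C/\sqrt h$. Hence, with $\eps=C_0\sqrt h$ and a suitable $C_0$,
\begin{equation}\label{frozen}
|k/\bar k-1|\le\eps,\quad|m-1|\le\eps,\quad|L\bar k|\le\frac\eps h\bar k,\quad|Lm+2kSm|\le\frac\eps hm .
\end{equation}
By enlarging the constant $C$ in the statement we may assume $\eps\le1/10$.

Let $\sigma\le2h$, and let $\psi$ be smooth and nonincreasing, with $\psi=1$ on $(-\infty,\sigma-\eps h]$ and $\psi=0$ on $[\sigma,\infty)$. We apply Lemma \ref{chain} on $\R\times[0,h]$ to
\[
F=\hat m\,b_M(V)\,\psi(z+\nu t),\qquad z=\frac1{\bar kV},\qquad\hat m=e^{\mp\eps t/h}m,
\]
where $F=0$ for $V\le0$. The function $V$, the sign and the numbers $\nu,\sigma$ are chosen below. The derivative $F_V$ is bounded and nonnegative, and $0<z\le2h$ on the support of $F$. By \eqref{frozen}, the integrand in \eqref{ch} equals
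\begin{equation}\label{integrand}
\Theta+F_V\,(LV-kR^2)\mp P
\end{equation}
with some $P\ge0$, where
\[
\Theta=\hat m\psi\,kR\left(Rb_M'(V)-2b_M(V)\right)+\hat m\,b_M(V)\,\psi'\cdot\left(\nu-\frac{kR^2}{\bar kV^2}-z\frac{L\bar k}{\bar k}\right).
\]

\emph{Upper bound.} Take the upper sign, $V=R$, $\nu=1+3\eps$ and $\sigma=(1+5\eps)h$. Then $LV\le kR^2$, and the last bracket in $\Theta$ is nonnegative. So \eqref{integrand} is at most $-\hat m\psi\,kj_M(R)$. For large $M$ we have $\psi=1$ wherever $R>M$. Since $F\ge0$ at time $h$, letting $M\to\infty$ yields
\[
e^{-\eps}(1-\eps)D_R\le(1+\eps)\int_{\{\sigma\bar kR_0\ge1\}}R_0^2dx .
\]
As $k\ge(1-\eps)\bar k$, this is the required upper bound.

\emph{Lower bound.} Take the lower sign, $V=R+Q_N-K$, $\nu=1-3\eps$ and $\sigma=\nu h$. Then $R-K\le V\le R$ and $LV\ge kR^2-r_N$. On the support of $F$ we have $R\ge V>0$. Thus the last bracket in $\Theta$ is nonpositive, and by \eqref{bM}
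\[
R\left(Rb_M'(V)-2b_M(V)\right)\ge-2MR(V-M)_+\ge-j_M(R).
\]
So \eqref{integrand} is at least $-\hat m\,kj_M(R)-Cr_N$, where $C$ does not depend on $N$. At time $h$ the function $F$ vanishes. Letting $N\to\infty$ and then $M\to\infty$, we arrive at
\[
e^\eps(1+\eps)D_R\ge(1-\eps)\int_{\{(1-4\eps)h\bar k(R_0-K)\ge1\}}(R_0-K)^2dx .
\]
On the set where $hkR_0\ge1$ we have $R_0-K\ge(1-Ch)R_0$. Together with \eqref{frozen}, this gives the required lower bound.
\qed

\mysection{Maximal dissipation selects a unique solution}

In view of Theorem \ref{main}, we have to prove uniqueness among dissipative solutions. We first show that every dissipative solution satisfies the system used in \cite{BH}. An approach through characteristics, as in \cite{D2,BCZ}, was suggested there. We then use transversality, as Bressan and Constantin \cite{BC} did for the Camassa-Holm equation.

\begin{lem}\label{flow}
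Let $u$ be dissipative. For each $\xi$ there is exactly one $R$-characteristic $y(\xi,t)$ with $y(\xi,0)=\xi$. The map $y(\cdot,t)$ is nondecreasing, onto and locally absolutely continuous. The function $A=y_\xi/(2c)$ has a representative in $L^1_{loc}(\R;C[0,T'])$. For almost every $\xi$ it remains zero after its first zero. Before that time, along the characteristic,
\begin{equation}\label{ode}
\dot A=-2k(R+S)A,\qquad\dot u=S,\qquad\dot R=k(R^2-S^2),
\end{equation}
after $R$ has been modified on a null set of times.
\end{lem}
\proof
Let $I(t)$ lie between two ordered characteristics. Lemma \ref{chain} gives
\[
\frac d{dt}\int_{I(t)}a\,dx=-2\int_{I(t)}akR\,dx\le C\int_{I(t)}a\left(1+(R+K)_-^2\right)dx .
\]
By Lemma \ref{oneside} with $g=0$ and Gronwall's inequality,
\begin{equation}\label{length}
|I(t)|\le C\int_{I(s)}(1+R_-^2)dx,\qquad s<t .
\end{equation}
The maximum and the minimum of two characteristics are characteristics. So \eqref{length} implies forward uniqueness from every point, monotonicity and absolute continuity. Surjectivity follows from $|y-\xi|\le Ct$.

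Now use Lemma \ref{chain} with $F=f/(2c)$, where $f$ is $1$, $u$ or $R$, and change variables. For all $\xi_1<\xi_2$ and all $t$,
\[
\int_{\xi_1}^{\xi_2}fA\,d\xi\,\Big|_0^t=\int_0^t\!\!\int_{\xi_1}^{\xi_2}\left(Lf-2k(R+S)f\right)A\,d\xi ds .
\]
Hence $fA$ has a representative in $L^1_{loc}(\R;W^{1,1}(0,T'))$, and \eqref{ode} follows wherever $A>0$. Finally, $R$ is bounded from below for $t\ge s_0>0$. So \eqref{length} gives $A(\xi,t)\le C(s_0)A(\xi,s)$ for almost every $\xi$ and $s_0\le s<t$, first for rational times and then for all times by continuity.
\qed

\begin{lem}\label{local}
Let two dissipative solutions have the same initial data on a closed interval $J$, and let $S(\cdot,0)$ be bounded on $J$. If $[\xi_1,\xi_2]\subset J$ is short enough, the solutions coincide in the characteristic triangle with this base.
\end{lem}
\proof
\emph{Coordinates.} Consider either solution, with $S$-characteristics $\tilde y(\zeta,t)$. For $\xi_1\le\zeta\le\xi\le\xi_2$ let $t(\xi,\zeta)$ be the time at which $y(\xi,\cdot)$ meets $\tilde y(\zeta,\cdot)$. The meeting points fill the triangle. If $\xi<\xi'$ and $t,t'$ are the corresponding times, then
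\[
y(\xi',t)-y(\xi,t)=\int_t^{t'}\left[c\big(u(y(\xi',s),s)\big)+c\big(u(\tilde y(\zeta,s),s)\big)\right]ds .
\]
By \eqref{length}, $t$ is absolutely continuous in $\xi$. At every Lebesgue point of $\xi\mapsto A(\xi,\cdot)\in C[0,T']$ the same identity gives $t_\xi=A(\xi,t)$. The symmetric statement holds for $\zeta$.

Put $X=\int_{\xi_1}^\xi(1+R(x,0)^2)dx$ and $Y=-\zeta$. Define $\alpha,\beta,\gamma,\delta$ as in Section 3, with $\beta=0$ where $\alpha=0$ and $\delta=0$ where $\gamma=0$. We compose \eqref{ode} and its symmetric version with the monotone absolutely continuous functions $t(X,\cdot)$ and $t(\cdot,Y)$. The null sets of times in Lemma \ref{flow} are harmless, because $t_X$, respectively $t_Y$, vanishes almost everywhere on their preimages. We find that \eqref{lag} holds, with the modification described in the proof of Proposition \ref{exist}. The domain and the data on the initial curve are the same for both solutions, and there $\alpha^2+\beta^2=\gamma^2=1/(2c)$.

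\emph{Bounds.} Let $|S(\cdot,0)|\le K_0$ on $J$. The symmetric version of Lemma \ref{oneside}, with $g(0)=K_0$, gives $S\ge-K-K_0$ in the triangle. The inequality $\dot S\le kS^2$ along $S$-characteristics bounds $S$ from above if the base is short. Along $R$-characteristics
\[
\dot\alpha=-k(\beta+S\alpha),\qquad\dot\beta=-kS(\beta+S\alpha),
\]
so $\alpha$ and $\beta$ are bounded. Since $\gamma_X=-k\alpha(\beta+S\alpha)\gamma$, the function $\gamma$ is bounded from above and away from zero, and $\delta$ is bounded. These bounds are uniform as the base shrinks.

\emph{Comparison.} Continue $(\alpha,\beta)$ past the first zero of $\alpha$ by the same linear equation in $Y$, and call the result $(\hat\alpha,\hat\beta)$. Then $(\alpha,\beta)=\chi\cdot(\hat\alpha,\hat\beta)$, where $\chi=1$ before that zero and $\chi=0$ after it. Let $\Delta$ denote the difference between the two solutions, and put
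\[
n(X)=\int\left(|\Delta\gamma|+|\Delta\delta|+|\Delta u|\right)(X,Y)\,dY,
\]
the integral being taken over the vertical section of the domain. Gronwall's inequality in $Y$ gives
\begin{equation}\label{diffab}
\sup_Y\left(|\Delta\hat\alpha|+|\Delta\hat\beta|\right)(X,Y)\le Cn(X).
\end{equation}

If the base is short, $(\hat\alpha,\hat\beta)$ stays close to its initial value on each vertical line. Recall that $\hat\alpha_Y=-k\gamma(\hat\alpha\delta+\hat\beta\gamma)$. Hence there is $\kappa>0$ such that on almost every vertical line one of two cases occurs. Either $\hat\alpha>0$ throughout for both solutions, or $\hat\alpha_Y\le-\kappa$ throughout for both. In either case
\begin{equation}\label{diffchi}
\int|\Delta\chi|\,dY\le\kappa^{-1}\sup_Y|\Delta\hat\alpha|\le Cn(X).
\end{equation}
The derivative $(\gamma,\delta,u)_X$ is $\chi$ times a smooth function of $(\hat\alpha,\hat\beta,\gamma,\delta,u)$. We integrate the difference of these equations in $X$ and then in $Y$. By \eqref{diffab} and \eqref{diffchi} we get $n(X)\le C\int_0^Xn$. Thus $n=0$, and all the variables, including $x$ and $t$, coincide.
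\qed

\noindent\textbf{Proof of Theorem \ref{unique}.} Let $v$ be a dissipative solution with the same data as $u$. Fix a backward cone with apex at a time below $T$, whose sides have speeds $\pm\sup c$. Suppose that $u\ne v$ somewhere in the cone, and let $t_0$ be the last time up to which they agree in it. By weak continuity they have the same Cauchy data on the section $t=t_0$.

By Theorem \ref{balance}(iii), both solutions are dissipative when restarted at $t_0$. Lemma \ref{local}, or its symmetric version, applies near each point of the section. Finitely many of the resulting triangles cover the part of the cone with $t_0\le t\le t_0+h$, for some $h>0$. This contradicts the choice of $t_0$.

Finally, suppose that $-K_0\le S(\cdot,0)\le0$. Then $S\le0$ at all times by the symmetric version of \eqref{mono}, and $S\ge-K-K_0$ by that of Lemma \ref{oneside}.
\qed

\mysection{Critical points of the wave speed}

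We now prove Theorem \ref{fail}. After translating $u$ and rescaling $x$, the isolated zero of $c'$ is $0$ and $c(0)=1$. Thus $|k(u)|\le C|u|$.

The idea is that a very narrow wave travelling through the state $u=0$ does not break for a long time, since $k$ nearly vanishes on it. A competitor creates a little energy at a nearby point. This sends a signal which moves the narrow wave away from $0$, so that it breaks and more energy is lost than was created.

\subsection{Two lemmas}

\begin{lem}\label{life}
Let $N_p=\|R\|_{L^p}+\|S\|_{L^p}$. If the data are smooth and compactly supported and $N_1N_\infty$ is small enough initially, then a smooth solution exists for $|t|\le1$, and $N_\infty$ at most doubles.
\end{lem}
\proof
We have $|k|\le C|u|\le CN_1$. By \eqref{cons} and \eqref{RS}, $|\dot N_1|\le CN_1^2N_\infty$ and $|\dot N_\infty|\le CN_1N_\infty^2$. Hence the product stays small for $|t|\le1$, and $N_\infty$ at most doubles. A smooth solution continues as long as $R$ and $S$ are bounded.
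\qed

We shall solve \eqref{lag} on small rectangles. Prescribe $(\alpha,\beta)$ on a horizontal side and $(\gamma,\delta)$ on a vertical side, all piecewise smooth and bounded by $3$. Prescribe also $(x,t,u)$ at one point of that vertical side. Picard iteration gives a unique solution of this Goursat problem. It is smooth away from the coordinate lines through the singular points of the data. The pairs $(\alpha,\beta)$ and $(\gamma,\delta)$ differ from their boundary values by at most a constant times the diameter of the rectangle.

The next lemma starts a solution with an atom of energy, as in \cite{HR}.

\begin{lem}\label{insert}
Let $u$ be a smooth solution, compactly supported in $x$, and let $p=(x_p,t_p)$. Let the left and bottom sides of a rectangle parametrize arcs of the $R$- and $S$-characteristics issuing from $p$, both reaching the time $t_*$, and carry the data of $u$. At the beginning of the bottom side insert an interval of length $\eps$ on which $(\alpha,\beta)=(0,1)$. Suppose that this Goursat problem has a piecewise smooth solution with $\inf\gamma>0$. Then there is a weak solution $v$ for $t\le t_*$, equal to $u$ outside the forward cone of $p$, such that
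\begin{equation}\label{Ev}
E^v(t)=E^u+2c(u(p))\,\eps-\int_{\{\alpha=0\}}2c\beta^2dX,\qquad t_p<t\le t_* .
\end{equation}
The integral is taken along the level curve of $t$ in the rectangle.
\end{lem}
\proof
Since $\gamma>0$, we can use $(X,t)$ as coordinates. Outside the cone let $X$ label the $R$-characteristics of $u$. For $t<t_p$, place the inserted labels on the $R$-characteristic through $p$, with $\alpha=\beta=0$. We obtain locally Lipschitz functions $x(X,t)$ and $U(X,t)$, where $U$ is the $u$-component. With $S=\delta/\gamma$, they satisfy by \eqref{lag} and \eqref{ident}
\begin{gather*}
x_X=2c\alpha^2,\qquad x_t=-c,\qquad U_X=\alpha(\beta-S\alpha),\qquad U_t=S,\\
(2c\alpha\beta)_t=-2ck(\beta-S\alpha)^2 .
\end{gather*}
Locally $U_X^2\le Cx_X$. Hence $v(x(X,t),t)=U(X,t)$ defines a continuous function which is bounded in $H^1$. With $R=\beta/\alpha$, a change of variables gives $2cv_x=R-S$ and $Lv=S$, so that $R=v_t+cv_x$.

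Almost everywhere on $\{\alpha=0\}$ we have $0=\alpha_t=-k\beta$. This set therefore does not contribute to the right-hand side of the equation for $2c\alpha\beta$. For a test function $\varphi$ we get
\[
\frac d{dt}\int R\varphi\,dx=\frac d{dt}\int2c\alpha\beta\varphi\,dX=\int\left[R\,L\varphi-k(R-S)^2\varphi\right]dx,
\]
which is \eqref{cons}.

By \eqref{ident}, the form $2c(\beta^2dX-\delta^2dY)$ is closed. Its integral along a level curve of $t$ is the energy of $v$ in the cone plus the integral in \eqref{Ev}. Its integral along the two sides is the energy of $u$ in the cone plus $2c(u(p))\eps$.
\qed

\subsection{The basic example}

\begin{prop}\label{block}
For all small $h>0$ there are a smooth solution $u$ and a weak solution $v$ on $\R\times[0,1]$, both vanishing for $|x|\ge C$, such that $v=u$ for $t\le h$ and
\[
E^u\le C\sqrt h,\qquad E^v(t)\le E^u+\tfrac14\sqrt h\ \mbox{ for all }t,\qquad E^v(t)\le E^u-\tfrac34\sqrt h\ \mbox{ for }t\ge4h .
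\]
The constant $C$ does not depend on $h$.
\end{prop}
\proof
Put $e=\sqrt h$ and $\eps=e/12$. All rectangles below have diameter $O(e)$, and on them $u=O(e)$, $\gamma=1+O(e)$ and $\delta=O(e)$.

\emph{Step 1. The background.} Take $f\in C_c^\infty((-2h,0))$ with $f(-h)=1$. Let $w$ solve \eqref{vw} backward from $t=1$ with the Cauchy data of $\sigma f(x+t)$. For small $\sigma>0$, Lemma \ref{life} shows that $w$ is smooth on $[0,1]$ with $|R|+|S|\le h$. By finite speed of propagation, $w=0$ for $x+t\ge0$.

As $\sigma\to0$, the functions $w/\sigma$ are uniformly Lipschitz and converge to the solution $f(x+t)$ of the linear equation. We can thus fix $\sigma$ so that $k(w(p))\neq0$ at the point $p=(-2h,h)$. Let $q=(x_q,3h)$ lie on the $S$-characteristic from $p$. Since $c(w)=1+O(h)$, we have $x_1:=x_q+3h>0$. In particular $w=0$ near $q$.

\emph{Step 2. The signal.} Parametrize the $S$-characteristic of $w$ from $p$ by $X=t-3h$, and the $R$-characteristic by $Y=t-h$. Insert an interval of length $\eps$ as in Lemma \ref{insert}, and solve \eqref{lag} on
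\[
\Pi_1=[-2h-\eps,h]\times[0,3h].
\]
The origin corresponds to $q$. On the bottom side, $S=\delta/\gamma$ satisfies $S_X=k(\alpha^2S^2-\beta^2)$. Across the inserted interval it changes by $-k(w(p))\eps\ne0$. Afterwards it solves the same ordinary differential equation as the function $S$ of $w$, which vanishes at $q$. Consequently $\delta(0,0)\ne0$.

Thus $u(0,0)=0$ and $u_Y(0,0)\ne0$. Since the zero of $k$ is isolated, there is $\tau\in(0,h/4]$ such that $k_*(Y):=k(u(0,Y))$ has a constant sign $s=\pm1$ on $(0,\tau]$. Put
\[
\eta=\int_0^\tau|k_*|\,dY\in(0,Ch^2],\qquad\rho=e\eta,\qquad\ell=e+2\rho+2h,
\]
and set $k_*=0$ for $Y<0$.

\emph{Step 3. The narrow wave.} We prescribe the breaking and solve backward, on
\[
\Pi_2=[0,\ell]\times[-6h,\tau].
\]
On the left side take the values from Step 2 for $Y\ge0$, and $(\gamma,\delta)=(1,0)$ for $Y<0$. On the top side take smooth data $(\alpha,\beta)=(A,B)$, bounded by $2$, with these properties:
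\begin{itemize}
\item near $X=0$ they agree with the solution from Step 2;
\item they equal $(0,s)$ on $[\rho,\rho+e]$ and $(1,0)$ on $[2\rho+e,\ell]$;
\item $A\ge0$, and at each point $A\ge1/2$ or $sB\ge1/2$.
\end{itemize}
The solution is smooth on $\Pi_2^-=\Pi_2\cap\{Y\le0\}$. By uniqueness, it agrees with that of Step 2 for $Y\ge0$ and small $X$. So $(\alpha,\beta)=(1,0)$ on $Y=0$ for small $X$, and $u=0$ near the left side of $\Pi_2^-$.

Let $\mu=\int_0^\ell\sup_Y|\alpha\beta|\,dX$. Since $u_X=\alpha\beta$, we have $|k(u)-k_*|\le C\mu$. By \eqref{lag},
\[
|\alpha-A|+|\beta-B|\le C(\eta+h\mu).
\]
The product $AB$ vanishes outside a set of length $2\rho$. Hence $\mu\le C\rho+C\ell(\eta+h\mu)$, and therefore
\[
\mu\le Ce\eta .
\]
We claim that $\alpha\ge\eta/5$ on $\Pi_2^-$. This is clear where $A\ge1/2$. Where $sB\ge1/2$, we have $s\gamma(\alpha\delta+\beta\gamma)\ge1/4$, so for $Y\le0$
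\[
\alpha=A+\int_Y^\tau k\gamma(\alpha\delta+\beta\gamma)\,dY\ge\frac\eta4-Ch\mu\ge\frac\eta5 .
\]
Thus $\Pi_2^-$ defines a smooth solution of \eqref{vw}, with $|R|\le C/\eta$ and $|u|+|S|\le C\mu$.

\emph{Step 4. The smooth solution.} For $Y\le0$ we have $t(0,Y)=3h+Y$ and $\int_0^\ell\alpha^2dX=2h+o(h)$. So $t(\ell,0)>4h$, and the level curve $t=0$ crosses $\Pi_2^-$ from left to right. It yields smooth Cauchy data on an interval $[x_1,x_2]$ of length $O(h)$, which vanish near $x_1$. On this interval $\int|R|dx=\int2c|\alpha\beta|dX\le C\mu$.

Extend these data to smooth data supported in $(x_1,1)$, with $N_\infty\le C/\eta$ and $N_1\le Ce\eta$. To do so, cut off the derivatives in a very short interval beyond $x_2$, and then bring $u$ back to $0$ monotonically. Since $N_1N_\infty\le Ce$, Lemma \ref{life} gives a smooth solution $\tilde w$ on $[0,1]$ with energy at most $Ce$. It vanishes for $x+t\le x_1$.

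The supports of $w$ and $\tilde w$ are disjoint, so $u=w+\tilde w$ is a smooth solution, and $E^u\le Ce$. The solution defined by $\Pi_2^-$, continued by zero to the left, has the same data as $\tilde w$ in a characteristic triangle. Hence it agrees with $u$ on the image of $\Pi_2^-\cap\{t\ge0\}$. In particular, the $S$-characteristic of $u$ from $p$ is that of $w$ up to $q$, followed by the image of $[0,\ell]\times\{0\}$.

\emph{Step 5. The competitor.} Apply Lemma \ref{insert} to $u$ and $p$ on the rectangle $[-2h-\eps,\ell]\times[0,3h]$, with the parametrization just described. By uniqueness for the Goursat problem, the solution agrees with that of Step 2 for $X\le0$, and with that of Step 3 on $[0,\ell]\times[0,\tau]$. Thus $\alpha=0$ and $\beta^2=1$ on the segment $[\rho,\rho+e]\times\{\tau\}$. On this segment $t$ equals a constant $t_*\le3h+2\tau+C\rho<4h$. Since $1\le2c\le3$, formula \eqref{Ev} gives
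\[
E^v(t)\le E^u+3\eps\quad\mbox{for }t\le t_*,\qquad E^v(t_*)\le E^u+3\eps-e .
\]
By \cite[Theorems 1 and 2]{BZ}, any data in $H^1\times L^2$ admit a global weak solution whose energy never exceeds its initial value. It is constructed along characteristics, and so it vanishes outside the domain of influence of the support of the data. We continue $v$ from the time $t_*$ by this solution.
\qed

\noindent\textbf{Proof of Theorem \ref{fail}.} Take the pairs from Proposition \ref{block} with $h_n=4^{-n}$, for all $n\ge n_0$. Translate them in $x$ by multiples of a large constant, so that their supports are disjoint, and let $u$ and $v$ be the sums. Then $u$ is a smooth solution of finite constant energy, and $v$ is a weak solution with the same data.

Let $h_n<t\le h_{n-1}$ with $n\ge n_0$. The pairs with index $m<n$ have not yet separated, and $t\ge4h_m$ for all $m>n$. Therefore
\[
E^v(t)-E^u(t)\le\frac14\,2^{-n}-\frac34\sum_{m>n}2^{-m}=-\frac12\,2^{-n}\le-\frac14\sqrt t .
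\]
In particular $\cR(v,0)=\infty$, whereas $\cR(u,0)=0$.
\qed

\begin{thebibliography}{99}
\bibitem{BCZ} A. Bressan, G. Chen, Q. Zhang, Unique conservative solutions to a variational wave equation, Arch. Ration. Mech. Anal. 217 (2015), 1069--1101.
\bibitem{BC} A. Bressan, A. Constantin, Global dissipative solutions of the Camassa-Holm equation, Anal. Appl. 5 (2007), 1--27.
\bibitem{BH} A. Bressan, T. Huang, Representation of dissipative solutions to a nonlinear variational wave equation, Commun. Math. Sci. 14 (2016), 31--53.
\bibitem{BZ} A. Bressan, Y. Zheng, Conservative solutions to a nonlinear variational wave equation, Comm. Math. Phys. 266 (2006), 471--497.
\bibitem{CJ} T. Cie\'slak, G. Jamr\'oz, Maximal dissipation in Hunter-Saxton equation for bounded energy initial data, Adv. Math. 290 (2016), 590--613.
\bibitem{D1} C. M. Dafermos, The entropy rate admissibility criterion for solutions of hyperbolic conservation laws, J. Differential Equations 14 (1973), 202--212.
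\bibitem{D2} C. M. Dafermos, Generalized characteristics and the Hunter-Saxton equation, J. Hyperbolic Differ. Equ. 8 (2011), 159--168.
\bibitem{D3} C. M. Dafermos, Maximal dissipation in equations of evolution, J. Differential Equations 252 (2012), 567--587.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{GG} S. T. Galtung, K. Grunert, Wave breaking for the nonlinear variational wave equation, arXiv:2502.19889.
\bibitem{GHZ} R. T. Glassey, J. K. Hunter, Y. Zheng, Singularities of a variational wave equation, J. Differential Equations 129 (1996), 49--78.
\bibitem{GV} B. Guelmame, J. Vovelle, Global dissipative martingale solutions to the variational wave equation with stochastic forcing, arXiv:2403.03034.
\bibitem{HR} H. Holden, X. Raynaud, Global semigroup of conservative solutions of the nonlinear variational wave equation, Arch. Ration. Mech. Anal. 201 (2011), 871--964.
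\bibitem{HS} J. K. Hunter, R. Saxton, Dynamics of director fields, SIAM J. Appl. Math. 51 (1991), 1498--1521.
\bibitem{J} G. Jamr\'oz, On measures of accretion and dissipation for solutions of the Camassa-Holm equation, arXiv:1611.10129.
\bibitem{ZZ1} P. Zhang, Y. Zheng, Weak solutions to a nonlinear variational wave equation, Arch. Ration. Mech. Anal. 166 (2003), 303--319.
\bibitem{ZZ2} P. Zhang, Y. Zheng, Weak solutions to a nonlinear variational wave equation with general data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 207--226.
\bibitem{ZZ3} P. Zhang, Y. Zheng, On the global weak solutions to a variational wave equation, in: Handbook of Differential Equations, Evolutionary Equations, Vol. II, Elsevier, 2005, 561--648.
\end{thebibliography}

\end{document}
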